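\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cs}{\check{\Sigma}}
\newcommand{\vt}{\vartheta}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
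\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Rubin's conjecture in rank zero]{On the rank zero case of Rubin's
variant of the $p$-adic Birch and Swinnerton-Dyer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agboola's rank zero analogue of Rubin's conjecture for CM elliptic curves
has two parts: an exact formula for a derivative of the Katz $p$-adic
$L$-function in terms of a $p$-adic height, and the assertion that this
derivative and this height are non-zero. We give a short proof of the
formula, in a form that needs neither of them to be non-zero.

We do not prove the non-vanishing in general. We show that the published
argument for it has a gap, give a sufficient condition involving a single
global unit, and verify this condition in two cases.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof of the main theorem of
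Agboola's paper \cite{A2}. We achieve this for the exact formula in that
theorem, but only in special cases for its non-vanishing assertion.

Fix an elliptic curve $E/\bQ$ whose endomorphism ring over $\ov{\bQ}$ is the
maximal order $O_K$ of an imaginary quadratic field $K$, and a good ordinary
prime $p>3$. Write $pO_K=\fp\fp^*$, and let $\ff$ be the conductor of the
Grossencharacter of $E$. The Tate module $T_pE$ is the sum of its $\fp$-part
$T$ and its $\fp^*$-part $T^*$, on which $\Gal(\ov K/K)$ acts by
$\bZ_p^\times$-valued characters $\psi$ and $\psi^*$. The Katz two-variable
$p$-adic $L$-function $\cL_\fp$ interpolates $L(E,1)$ at $\psi$, but has no
interpolation property at $\psi^*$. With $\langle\psi^*\rangle$ denoting the
projection of $\psi^*$ to $1+p\bZ_p$, put
$$
L_\fp^*(s):=\cL_\fp(\psi^*\langle\psi^*\rangle^{s-1}),\qquad
\cL_\fp'(\psi^*):=\frac{d}{ds}L_\fp^*(s)\Big|_{s=1}.
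$$

When $E(\bQ)$ has rank $r\geq1$, Rubin \cite{R2,R3} conjectured a formula for
the leading term of $L_\fp^*(s)$, and he proved it in analytic rank one. A
second approach to his rank one formula is due to Bertolini, Darmon and
Prasanna \cite{BDP}. For $r=0$, Rubin suggested that $L_\fp^*(s)$ should have
a simple zero at $s=1$. Agboola \cite{A1} introduced restricted Selmer groups
and a height pairing
$$
[\,,\,]_{K,\fp^*}:\cs_\fp(K,T)\times\cs_{\fp^*}(K,T^*)\to\bZ_p,
$$
and confirmed this suggestion assuming that the pairing is non-degenerate.
The main theorem of \cite{A2} states that, if $\cL_\fp(\psi)\neq0$, then
\begin{equation}\label{E:NV}
\text{$[\,,\,]_{K,\fp^*}$ is non-degenerate and $\ord_{s=1}L_\fp^*(s)=1$,}
\end{equation}
and it evaluates $\cL_\fp'(\psi^*)/[y,y^*]_{K,\fp^*}$ in terms of the dual
exponentials of $y$ and $y^*$. We shall prove the following result.

\begin{Thm}\label{T:A}
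Assume that $\cL_\fp(\psi)\neq0$.

(a) Both restricted Selmer groups have rank one, the maps $\exp^*_{\fp^*}$
and $\exp^*_\fp$ respectively are non-zero on them, and $L_\fp^*(1)=0$. The
two assertions in \eqref{E:NV} are equivalent.

(b) For all $y\in\cs_\fp(K,T)$ and $y^*\in\cs_{\fp^*}(K,T^*)$,
\begin{multline*}
(p-1)\Big(1-\frac1{\psi(\fp^*)}\Big)\Big(1-\frac1{\psi^*(\fp)}\Big)
\,\Omega_\fp\,\cL_\fp'(\psi^*)\,\exp^*_\fp(y^*)\exp^*_{\fp^*}(y)\\
=p\,\bN(\ff)\Big(1-\frac{\psi^*(\fp)}p\Big)\Big(1-\frac{\psi(\fp^*)}p\Big)
\,\frac{\cL_\fp(\psi)}{\Omega_{\fp^*}}\,[y,y^*]_{K,\fp^*},
\end{multline*}
where $\Omega_\fp$ and $\Omega_{\fp^*}$ are the periods of the formal group
of $E$ fixed in Section \ref{S:formal} and in \eqref{E:period}.
\end{Thm}

Part (b) is the formula of \cite{A2} with its denominators cleared. It
depends on the choice of $\Omega_{\fp^*}$; see Remark \ref{R:period}.

Theorem \ref{T:A} falls short of the theorem stated in \cite{A2} in that it
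does not assert \eqref{E:NV}. The argument for \eqref{E:NV} in \cite{A2}
tacitly assumes a semisimplicity property of an Iwasawa module, as we explain
in Section \ref{S:order}. We have no reason to think that \eqref{E:NV} is
false, but we know of no general proof. We can prove the following. Let
$\omega^*:=\psi^*\langle\psi^*\rangle^{-1}$, and for a unit $u$ of
$K(E_{\fp^*})$ set
$$
R(u):=\sum_{\tau\in\Gal(K(E_{\fp^*})/K)}\omega^*(\tau)^{-1}\log_\fp(u^\tau).
$$

\begin{Thm}\label{T:B}
(a) Assume that the algebraic part $\lambda$ of $L(E,1)$, defined in Section
\ref{S:elliptic}, is prime to $p$. Then, for every unit $u$ of $K(E_{\fp^*})$,
$$
1\leq\ord_{s=1}L_\fp^*(s)\leq\ord_pR(u)-1.
$$
In particular, \eqref{E:NV} holds if $p^3\nmid R(u)$ for some $u$.

(b) Assertion \eqref{E:NV} holds for the curves $y^2=x^3\pm x$ and $p=5$.
\end{Thm}

The proof of Theorem \ref{T:A} runs as follows. Corestriction of elliptic
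units gives one class $z\in H^1(K,T)$, and Wiles's reciprocity law computes
$\exp^*_{\fp^*}(z)$. Pairing $z$ with its complex conjugate shows that $z$ is
trivial at $\fp$. By the projection formula, $[z,y^*]_{K,\fp^*}$ is, modulo
$p^n$, the Tate pairing of $y^*$ with a point of $E(K_\fp)$, and the $p$-adic
Kronecker limit formula gives the logarithm of that point. Thus no explicit
reciprocity law is needed to compute the height. This removes the comparisons
between Hilbert symbols, Kummer pairings and Coleman series in
\cite[\S\S5--6]{A2}. We also dispense with the functional equation of
$\cL_\fp$ and the structure theory of local units.

Twisting elliptic units into cohomology and dividing by the element $\vt$
below are ideas of Rubin \cite{R2}, which were carried over to rank zero in
\cite{A1,A2}. Expressing a height as a local Tate pairing with a derived
class also goes back to Rubin \cite{R4}. The isotropy argument in Proposition
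\ref{P:zero} is familiar from work on the parity of Selmer ranks (see e.g.
\cite{PoR}). Other values of $\cL_\fp$ are studied in the preprints
\cite{A3,SV}; we have not been able to compare their methods with ours.

The paper is arranged as follows. Sections \ref{S:selmer} and \ref{S:height}
recall the Selmer groups and the height pairing. Section \ref{S:formal}
contains two local lemmas, and Section \ref{S:elliptic} constructs $z$.
Theorems \ref{T:A} and \ref{T:B} are proved in Sections \ref{S:proof} and
\ref{S:order}.
\medskip

\noindent{\bf Notation and conventions.}
We identify both $K_\fp$ and $K_{\fp^*}$ with $\bQ_p$, and fix an embedding
$\ov K\to\ov K_\fp$, through which we view algebraic numbers unless we say
otherwise. Let $\pi$ and $\pi^*$ be the values of the Grossencharacter of $E$
at $\fp$ and $\fp^*$. Then $\pi\pi^*=p$, and
$$
\alpha:=\psi(\fp^*)=\psi^*(\fp)\in\bZ_p^\times
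$$
is the unit root of Frobenius. The image of $\pi^*$ in $K_{\fp^*}$ is
$p/\alpha$. Transition maps in Tate modules are multiplication by $p$, and a
subscript $n$ on an element of a Tate module, or of its cohomology, denotes
reduction modulo $p^n$. Fix a generator $t^*$ of $T^*$, and put
$w_n^*:=\pi^nt_n^*$, so that $\pi^*w^*_{n+1}=w^*_n$. The Weil pairing $e$ has
the same sign as in \cite{R2}. We write $[b]$ for the Artin symbol of $b$,
with uniformisers corresponding to arithmetic Frobenius.

Put $\cK_n^*:=K(E_{\pi^{*n}})$ and $G_n:=\Gal(\cK_n^*/K)$ for
$1\leq n\leq\infty$. These fields are totally ramified at $\fp^*$ and
unramified at $\fp$, and $\psi^*:G_\infty\simeq\bZ_p^\times$. Let $\cO$ be the
completed ring of integers of $\cK_\infty^*$ at the chosen place above $\fp$.
Let $\cE_n:=O_{\cK_n^*}^\times\otimes\bZ_p$, and let $U_n$ be the group of
principal units of $\cK_n^*\otimes_KK_\fp$; it is torsion-free. Choose a
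topological generator $\gamma$ of $G_\infty$ with $\log_p\psi^*(\gamma)=p$.
Then
$$
\vt:=\psi^*(\gamma)^{-1}\gamma-1
$$
generates the kernel of $\psi^*:\cO[[G_\infty]]\to\cO$. Finally, $\hat E/\bZ_p$
is the formal group of a minimal model of $E$, and $\log_E$ is its logarithm.

\section{Restricted Selmer groups}\label{S:selmer}

For each finite place $v$ of $K$, cup product and $e$ give the Tate pairing
$\langle\,,\,\rangle_v$ on $H^1(K_v,T_pE)$. It is symmetric, because $e$ is
alternating. We fix the sign of the local invariant so that the cup product
of the Kummer class of $b$ with a character $\phi$ has invariant $\phi([b])$
(see \cite[Chapter XIV, \S\S1--2]{S}). The opposite choice would change the
sign of both dual exponentials, and so would not affect Theorem \ref{T:A}.

By Tate duality \cite[Chapter I, \S3]{M}, the Kummer images in $H^1(K_v,T)$
and $H^1(K_v,T^*)$ are exact annihilators of each other, and
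$H^1(K_v,E)_{\pi^n}$ is dual to $E(K_v)/\pi^{*n}$. If $v\neq\fp^*$, the latter
group has bounded order, so the Kummer image is all of $H^1(K_v,T)$. In
particular, $H^1(K_v,T)$ is finite for $v\nmid p$, and
$$
H^1(K_\fp,T)=\hat E(p\bZ_p)\xrightarrow[\log_E]{\ \sim\ }p\bZ_p.
$$
The same holds with $(\fp,T)$ and $(\fp^*,T^*)$ interchanged. The Selmer
conditions away from $p$ are therefore automatic, and the restricted Selmer
groups of \cite{A1} are
\begin{align*}
\cs_\fp(K,T)&=\Ker\big(H^1(K,T)\to H^1(K_\fp,T)\big),\\
\cs_{\fp^*}(K,T^*)&=\Ker\big(H^1(K,T^*)\to H^1(K_{\fp^*},T^*)\big).
\end{align*}
The dual exponential maps $\exp^*_\fp$ on $H^1(K_\fp,T^*)$ and
$\exp^*_{\fp^*}$ on $H^1(K_{\fp^*},T)$ are characterised by
\begin{equation}\label{E:exp}
\langle P,c\rangle_v=\log_E(P)\exp^*_v(c)\qquad(P\in\hat E(p\bZ_p)).
\end{equation}
They take values in $p^{-1}\bZ_p$. We apply them to global classes by
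localising.

\begin{lemma}\label{L:rank}
If $L(E,1)\neq0$, then $\exp^*_{\fp^*}$ is injective on $H^1(K,T)\otimes\bQ$,
and $\exp^*_\fp$ is injective on $H^1(K,T^*)\otimes\bQ$.
\end{lemma}

\begin{proof}
A class in $H^1(K,T)$ killed by $\exp^*_{\fp^*}$ lies in the Kummer image at
$\fp^*$, by duality, and hence at every place. It thus belongs to the usual
compact Selmer group. This group is finite, because $L(E,1)\neq0$ implies
that $E(K)$ and the Tate--Shafarevich group of $E/K$ are finite
\cite{CW,R1}. The argument for $T^*$ is the same.
\end{proof}

\section{The $p$-adic height pairing}\label{S:height}

We recall the definition of $[\,,\,]_{K,\fp^*}$, which adapts a construction
of Perrin-Riou \cite{PR} (see \cite[\S4]{A1} and \cite[\S3]{A2}). Define an
isomorphism over $\cK_n^*$ by
$$
\chi_n:\mu_{p^n}\xrightarrow{\sim}E_{\pi^n},\qquad e(\chi_n(\zeta),t_n^*)=\zeta.
$$
Via Kummer theory, it identifies $\cK_n^{*\times}/\cK_n^{*\times p^n}$ with
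$H^1(\cK_n^*,E_{\pi^n})$, and likewise over completions. For
$\tau\in\Gal(\ov K/K)$ we have
\begin{equation}\label{E:twist}
\tau\circ\chi_n=\psi^*(\tau)^{-1}\,\chi_n\circ\tau.
\end{equation}

Let $y\in\cs_\fp(K,T)$ and $y^*\in\cs_{\fp^*}(K,T^*)$, and write the
restriction of $y_n$ to $\cK_n^*$ as $\chi_n(a_n)$. The local conditions on
$y$ provide an idele $b_n$ of $\cK_n^*$ such that $a_nb_n^{-p^n}$ is $1$ above
$\fp$ and is a unit away from $p$. The restriction of $y_n^*$ to $\cK_n^*$ is a
homomorphism into $E_{\pi^{*n}}$, unramified outside $\fp$ and locally trivial
above $\fp^*$. The height is the $p$-adic integer determined by
\begin{equation}\label{E:height}
[y,y^*]_{K,\fp^*}\cdot t_n^*=y_n^*([b_n])\qquad(n\geq1).
\end{equation}

If $a_n$ is a global unit, we may take $b_n$ to be supported above $\fp$. We
may also allow $a_n\in\cE_n$, and take $b_n$ to be its $p^n$-th root in $U_n$.
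Indeed, $b\mapsto y_n^*([b])$ kills the image of $\cE_n$ in $U_n$, by Artin
reciprocity.

\section{Formal groups and Kummer theory}\label{S:formal}

For $b$ in $\cK_n^{*\times}$, or in $\cE_n$, put
$$
\kappa_n(b):=\cor_{\cK_n^*/K}\chi_n(b)\in H^1(K,E_{\pi^n}).
$$
The same formula defines $\kappa_n:(\cK_n^*\otimes_KK_v)^\times\to
H^1(K_v,E_{\pi^n})$, compatibly with localisation. By \eqref{E:twist},
\begin{equation}\label{E:res}
\kappa_n(b^\tau)=\psi^*(\tau)\kappa_n(b),\qquad
\res_{\cK_n^*/K}\kappa_n(b)=\sum_{\tau\in G_n}\psi^*(\tau)^{-1}\chi_n(b^\tau).
\end{equation}

\begin{lemma}\label{L:proj}
If $b\in(\cK_n^*\otimes_KK_v)^\times$ and $c\in H^1(K_v,E_{\pi^{*n}})$, then
$$
c([b])=\langle\kappa_n(b),c\rangle_v\cdot t_n^*,
$$
where the left side is summed over the places of $\cK_n^*$ above $v$.
\end{lemma}

\begin{proof}
At each such place $w$, the restriction of $c$ is $\phi_w\cdot t_n^*$ for a
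character $\phi_w$ with values in $\bZ/p^n\bZ$. By the projection formula,
$\langle\kappa_n(b),c\rangle_v$ is the sum of the invariants of the classes
$\chi_n(b_w)\cup\phi_wt_n^*=b_w\cup\phi_w$. These invariants are
$\phi_w([b_w])$.
\end{proof}

Since $\hat E$ has height one, there is an isomorphism
$\eta:\hat{\mathbf G}_m\to\hat E$ over $\cO$ that induces $\chi_n$ on
$\mu_{p^n}$ for every $n$ (see \cite[\S6]{R2}). Its period
$\Omega_\fp:=\eta'(0)\in\cO^\times$ satisfies
$$
\log_E\circ\,\eta=\Omega_\fp\log_\fp,\qquad
\Fr_\fp(\Omega_\fp)=\alpha^{-1}\Omega_\fp.
$$
Define a $\bZ_p[G_n]$-linear map
$$
\ell_n:U_n\to p\cO[G_n],\qquad
\ell_n(b):=\sum_{\tau\in G_n}\log_\fp(b^\tau)\,\tau^{-1}.
$$
The value $\ell_n(b)(\psi^*)$ is well defined in $p\cO/p^{n+1}\cO$.

\begin{lemma}\label{L:log}
If $b\in U_n$, then $\kappa_n(b)$ is the Kummer class of a point
$P\in\hat E(p\bZ_p)$ with
$$
\log_E(P)\equiv\Omega_\fp\cdot\ell_n(b)(\psi^*)\pmod{p^{n+1}}.
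$$
\end{lemma}

\begin{proof}
Frobenius multiplies $\ell_n(b)(\psi^*)$ by $\alpha$ and $\Omega_\fp$ by
$\alpha^{-1}$. Their product therefore lies in $p\bZ_p/p^{n+1}\bZ_p$, and some
$P$ satisfies the congruence. Let $F$ be the field of fractions of $\cO$. By
\eqref{E:res}, the restriction of $\kappa_n(b)$ to $F$ is the Kummer class of
$$
\sum_{\tau\in G_n}\psi^*(\tau)^{-1}\eta(b^\tau)\in\hat E(p\cO)/p^n.
$$
On taking logarithms, we see that this element is the class of $P$. So
$\kappa_n(b)$ and the Kummer class of $P$ agree over $F$. They agree over
$K_\fp$ by inflation-restriction, because $E_{\pi^n}(F)=0$.
\end{proof}

\section{Elliptic units and a canonical element}\label{S:elliptic}

We normalise $\cL_\fp$ as in \cite{R2} and \cite{A2}. This involves a Galois
orbit $B$ of points of exact order $\ff$. If $\Lambda_E$ is the period lattice
of our model, let $\Omega$ be the generator of $\ff^{-1}\Lambda_E$ that
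represents a point of $B$, and put
$$
\lambda:=L(E,1)/\Omega\in K.
$$
The image of $\lambda$ in $K_{\fp^*}=\bQ_p$ is $\ov\lambda$. Let
$\theta=(\theta_n)$, with $\theta_n\in\cE_n$, be the norm-coherent sequence of
elliptic units denoted by $\theta_B(-\bN(\ff)^{-1}w^*)$ in \cite{R2}. Put
$\ell(\theta):=\varprojlim\ell_n(\theta_n)\in\cO[[G_\infty]]$. Let $g$ be the
Coleman series of $\theta$ at $\fp^*$, so that $g(w_n^*)=\theta_n$, and put
$\delta g:=g'/(g\cdot\log_E')$.

We shall use three classical facts from the construction of $\cL_\fp$: the
$p$-adic Kronecker limit formula, the Coates--Wiles computation of the
logarithmic derivative of an elliptic unit, and the interpolation formula at
$\psi$. See \cite[Chapter II, \S\S4--5]{dS}, and \cite[\S\S3, 7]{R2} for these
normalisations.

\begin{theorem}\label{T:input}
(a) The image of $\cL_\fp$ in $\cO[[G_\infty]]$ is
$(1-p^{-1}\Fr_\fp)\,\ell(\theta)$, where $\Fr_\fp\in G_\infty$.

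(b) $\delta g(0)=-\bN(\ff)^{-1}\,\ov\lambda$.

(c) $\cL_\fp(\psi)=(1-\alpha^{-1})^2\,\Omega_\fp\,\lambda$. \qed
\end{theorem}

The formal group of $E$ at $\fp^*$ is again $\hat E$, and its periods are the
elements of $\bZ_p^\times\Omega_\fp$. As $\ff^{-1}\Lambda_E$ is stable under
complex conjugation, $\ov\Omega/\Omega\in O_K^\times$. We may therefore choose
\begin{equation}\label{E:period}
\Omega_{\fp^*}:=\bN(\ff)^2\,(\ov\Omega/\Omega)\,\Omega_\fp.
\end{equation}

\begin{remark}\label{R:period}
The statement in \cite{A2} does not single out $\Omega_{\fp^*}$, and
\eqref{E:period} is the choice that gives the constant printed there. The
identity $\cL_\fp(\psi)=\cL_{\fp^*}(\psi^*)$ used at the end of \cite{A2}
corresponds instead to $\Omega_{\fp^*}=(\ov\Omega/\Omega)\Omega_\fp$. With that
choice, $\bN(\ff)$ in Theorem \ref{T:A}(b) becomes $\bN(\ff)^{-1}$. This agrees
with the power of $\bN(\ff)$ given by Theorem 5.11 and Proposition 8.2 of
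\cite{A2}; the exponent is inverted in passing to Theorem 8.4(b) there.
\qed
\end{remark}

Since $\theta$ is norm-coherent, the classes $\kappa_n(\theta_n)$ are
compatible. Define
$$
z:=(\kappa_n(\theta_n))_n\in H^1(K,T).
$$

\begin{proposition}\label{P:exp}
We have $\exp^*_{\fp^*}(z)=-(1-\alpha/p)\,\bN(\ff)^{-1}\ov\lambda$.
Equivalently,
\begin{equation}\label{E:first}
\Big(1-\frac1\alpha\Big)^2\exp^*_{\fp^*}(z)
=-\bN(\ff)\Big(1-\frac\alpha p\Big)\frac{\cL_\fp(\psi)}{\Omega_{\fp^*}}.
\end{equation}
\end{proposition}

\begin{proof}
We work over $K_{\fp^*}$, where $\hat E$ is a Lubin--Tate group for $\pi^*$.
Let $P\in\hat E(p\bZ_p)$, and choose a point $Q$ of $\hat E$ with
$\pi^{*n}Q=P$. Wiles's reciprocity law \cite[Chapter I, Theorem 4.2]{dS}
states that
$$
([\theta_n]-1)Q=\pi^{*-n}\Tr\big(\log_E(P)\,\delta g(w_n^*)\big)\cdot w_n^*,
$$
the trace being taken from $K_{\fp^*}(w_n^*)$ to $K_{\fp^*}$. By Lemma
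\ref{L:proj}, multiplied by $\pi^n$, the left side is
$\langle z,P\rangle_{\fp^*}\cdot w_n^*$.

The logarithmic derivative of Coleman's relation
$g(\pi^{*n}Z)=\prod_{w\in E_{\pi^{*n}}}g(Z+_{\hat E}w)$ at $Z=0$ gives
$\sum_{w}\delta g(w)=\pi^{*n}\delta g(0)$. Subtracting the same identity for
$n-1$, we obtain
$$
\pi^{*-n}\Tr\delta g(w_n^*)=(1-1/\pi^*)\,\delta g(0)=(1-\alpha/p)\,\delta g(0).
$$
As $n$ is arbitrary,
$\langle z,P\rangle_{\fp^*}=\log_E(P)(1-\alpha/p)\,\delta g(0)$. Now use
\eqref{E:exp} and Theorem \ref{T:input}(b). The form \eqref{E:first} follows
from Theorem \ref{T:input}(c) and \eqref{E:period}, since
$\lambda\Omega=\ov\lambda\,\ov\Omega$.
\end{proof}

For the rest of the paper we assume that $\cL_\fp(\psi)\neq0$, that is,
$\lambda\neq0$. Since $E$ is defined over $\bQ$, complex conjugation acts on
$H^1(K,T_pE)$ and carries $z$ to a class $\ov z\in H^1(K,T^*)$. We have
$$
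\exp^*_\fp(\ov z)=\exp^*_{\fp^*}(z)\neq0.
$$

\begin{proposition}\label{P:zero}
The classes $z$ and $\ov z$ lie in $\cs_\fp(K,T)$ and $\cs_{\fp^*}(K,T^*)$
respectively, and are bases of these groups over $\bQ_p$. Moreover,
$\ell(\theta)(\psi^*)=0$.
\end{proposition}

\begin{proof}
The local invariants of $z\cup\ov z$ add up to zero, and those away from $p$
vanish because the local groups are finite. Conjugation and symmetry give
$\langle z,\ov z\rangle_{\fp^*}=\langle\ov z,z\rangle_\fp
=\langle z,\ov z\rangle_\fp$. Hence
$$
0=2\langle z,\ov z\rangle_\fp=2\log_E(\loc_\fp z)\exp^*_\fp(\ov z).
$$
Thus $\loc_\fp z=0$, and by conjugation $\loc_{\fp^*}\ov z=0$. The first
assertion now follows from Lemma \ref{L:rank}. Applying Lemma \ref{L:log} to
$\theta_n$ and letting $n\to\infty$, we find that
$\Omega_\fp\,\ell(\theta)(\psi^*)=\log_E(\loc_\fp z)=0$.
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:proof}

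\begin{proposition}\label{P:height}
For every $y^*\in\cs_{\fp^*}(K,T^*)$,
\begin{equation}\label{E:second}
(p-1)\,\Omega_\fp\,\cL_\fp'(\psi^*)\exp^*_\fp(y^*)
=-p\Big(1-\frac\alpha p\Big)[z,y^*]_{K,\fp^*}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{P:zero}, $\ell(\theta)=\vt H$ for some
$H\in\cO[[G_\infty]]$. Since
$\vt(\psi^*\langle\psi^*\rangle^{s-1})=\exp(p(s-1))-1$, Theorem
\ref{T:input}(a) gives
\begin{equation}\label{E:der}
L_\fp^*(1)=0,\qquad\cL_\fp'(\psi^*)=p\,(1-\alpha/p)\,H(\psi^*).
\end{equation}
Let $d:=|G_n|=(p-1)p^{n-1}$ and
$D_n:=\sum_{j=0}^{d-1}\psi^*(\gamma)^{-j}\gamma^j$. In $\bZ_p[G_n]$ we have
$$
D_n\vt=\psi^*(\gamma)^{-d}-1=\exp(-(p-1)p^n)-1=p^nc_n,
$$
where $c_n\equiv-(p-1)\pmod{p^n}$.

By \eqref{E:res}, we may take $a_n=\theta_n^{D_n}$ in the definition of
$[z,y^*]_{K,\fp^*}$. As $\loc_\fp z=0$, this has a $p^n$-th root $b_n\in U_n$.
In the torsion-free group $\cO[G_n]$,
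$$
p^n\ell_n(b_n)=D_n\ell_n(\theta_n)=D_n\vt H=p^nc_nH,
$$
and so $\ell_n(b_n)(\psi^*)\equiv-(p-1)H(\psi^*)\pmod{p^n}$. Using first
\eqref{E:height} and Lemma \ref{L:proj}, and then Lemma \ref{L:log} and
\eqref{E:exp}, we obtain
$$
[z,y^*]_{K,\fp^*}\equiv\langle\kappa_n(b_n),y_n^*\rangle_\fp
\equiv-(p-1)\,\Omega_\fp\,H(\psi^*)\exp^*_\fp(y^*)\pmod{p^{n-1}}.
$$
Let $n\to\infty$ and compare with \eqref{E:der}.
\end{proof}

The product of \eqref{E:first} and \eqref{E:second} is Theorem \ref{T:A}(b)
for $y=z$. Both sides of that formula are linear in $y$, so it holds for all
$y$ by Proposition \ref{P:zero}. The first sentence of part (a) follows from
Lemma \ref{L:rank}, Proposition \ref{P:zero} and \eqref{E:der}. Finally, the
pairing is non-degenerate if and only if $[z,\ov z]_{K,\fp^*}\neq0$. By
\eqref{E:second}, this holds if and only if $\cL_\fp'(\psi^*)\neq0$. \qed

\section{The order of vanishing}\label{S:order}

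We first explain why we do not regard \eqref{E:NV} as proved in \cite{A2}.
Put $U:=(\varprojlim U_n)\otimes\bQ$, let $\cE$ be the image of
$\varprojlim\cE_n$ in $U$, and set $M:=U/\cE$. Up to a unit, the canonical
class of \cite{A2} is the image of
$$
m:=\vt^{-1}\theta\bmod\cE\ \in\ M[\vt]
$$
under an injective map (Propositions 2.6 and 7.2 there). The proof of
\cite[Theorem 8.4(a)]{A2} supposes that $t:=\ord_{s=1}L_\fp^*(s)\geq2$ and
deduces that $m\in\vt^{t-1}M$. It then concludes, without further argument,
that the canonical class is zero, and so reaches a contradiction. The
non-degeneracy of the height is derived from this.

That conclusion means that $m=0$, whereas we know only that
$m\in M[\vt]\cap\vt M$. This intersection need not vanish. For example, if
$U=\bQ_p[[\vt]]$ and $\cE$ is the ideal generated by $\theta=\vt^t$, then $m$
is the class of $\vt^{t-1}$ modulo $\vt^t$, which is non-zero for every
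$t\geq1$. The order of vanishing measures the divisibility of $\theta$ by
$\vt$ in the \emph{local} units, while the vanishing of $m$ requires
divisibility in the \emph{global} units. Since the canonical class is known to
be non-zero, the missing implication is equivalent to $t=1$ itself.

In rank one, the corresponding height is non-zero by a transcendence theorem
of Bertrand \cite{Be} (see \cite{BD} for results in anticyclotomic families).
That theorem concerns algebraic points. It does not apply to $z$, which does
not come from a point even over $K_{\fp^*}$.

\begin{proof}[Proof of Theorem \ref{T:B}]
(a) We have $t\geq1$ by Theorem \ref{T:A}. Write
$L_\fp^*(s)=f(\exp(p(s-1))-1)$ with $f\in\cO[[Z]]$. Then $Z^t$ divides $f$, and
so $p^t$ divides $L_\fp^*(0)$. By Theorem \ref{T:input}(a),
$$
L_\fp^*(0)=\cL_\fp(\omega^*)=\big(1-\omega^*(\Fr_\fp)/p\big)R(\theta_1).
$$
Hence $t\leq\ord_pR(\theta_1)-1$. This bound does not require $\lambda$ to be
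prime to $p$.

Both $R$ and $\kappa_1$ factor through the $\omega^*$-component of $\cE_1$.
This component is free of rank one over $\bZ_p$, by the equivariant form of
Dirichlet's unit theorem, because $\omega^*\neq1$ and
$\mu_p\not\subset\cK_1^*$. If $\lambda$ is prime to $p$ and $\log_E(P)=p$, then
$\langle z,P\rangle_{\fp^*}$ is a unit by Proposition \ref{P:exp}. So
$\kappa_1(\theta_1)\neq0$, and $\theta_1$ generates the $\omega^*$-component.
Therefore $R(u)\in\bZ_pR(\theta_1)$, and (a) follows.
\smallskip

(b) Let $E$ be $y^2=x^3-Dx$ with $D=\pm1$, so that $K=\bQ(i)$. By symmetry we
may take $\fp^*=(1+2i)$. For both curves, $\ff$ is a power of $(1+i)$ and
$L(E,1)$ is a quarter of the least positive real period \cite{BSD}. Hence
$\lambda$ is prime to $5$.

Put $c:=D(1+2i)$, and let $\rho^4=c$. The point
$Q=(\rho^{-2},(1-i)\rho^{-3})$ lies on $E$, and the duplication formula gives
$x(2Q)=-x(Q)$. So $Q$ is killed by one of $2\pm i$. As $Q$ reduces to the
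origin above $\fp^*$, it generates $E_{\fp^*}$. Thus $\cK_1^*=K(\rho)$. The
element $u:=(1+\rho)/(1-\rho)$ satisfies
$$
u^4+6u^2+1=\frac{4(1+c)}{1-c}\,(u^3+u),
$$
and $1-c\in\{-2i,\,2+2i\}$ divides $4$. Hence $u$ is a unit.

In $K_\fp=\bQ_5$ we have $i\equiv68$ and $c\equiv12D\pmod{125}$. So $\fp$ is
inert in $K(\rho)$, with completed ring of integers $\bZ_5[\rho]$. The
automorphism $\tau:\rho\mapsto i\rho$ sends $Q$ to $iQ$. Thus $\omega^*(\tau)$
is the image of $i$ in $K_{\fp^*}$, which is $-i$ in $K_\fp$. It follows that
$R(u)=4h\rho^3$, where $h$ is the coefficient of $\rho^3$ in $\log_\fp(u)$. It
remains to show that $125\nmid h$.

Write $(1+\rho)^{13}=X+Y$, where
\begin{align*}
X&=(1+715c+1287c^2+13c^3)+(78+1716c+286c^2)\rho^2,\\
Y&=(13+1287c+715c^2+c^3)\rho+(286+1716c+78c^2)\rho^3.
\end{align*}
Put $q:=Y/X$ if $D=1$, and $q:=X/Y$ if $D=-1$. Modulo $125$ we find:
$$
\begin{array}{c|c|c|c}
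D&X&Y&\text{coefficient of $\rho^3$ in $q$}\\ \hline
1&-2-21\rho^2&20\rho-15\rho^3&450/(4-441c)\\
-1&35+45\rho^2&51\rho+51\rho^3&575/(51c(1-c))
\end{array}
$$
In both cases $5\mid q$ and $u^{13}=\pm(1+q)/(1-q)$, so that
$13\log_\fp(u)\equiv2q\pmod{125}$. The denominators in the last column are
prime to $5$, so $\ord_5(h)=2$. Part (a) now gives $t=1$, and \eqref{E:NV}
follows from Theorem \ref{T:A}(a).
\end{proof}

\end{document}
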